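# The exact complexity of the Łukasiewicz μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that model checking the Łukasiewicz modal μ-calculus of Mio and Simpson is PSPACE-complete. Hardness holds already for closed, modality-free terms whose value is 0 or 1. With $k$ alternating levels of fixed points, the problem is complete for the $k$-th level of the polynomial hierarchy, even for one fixed formula on Markov chains. We also give singly exponential piecewise linear representations of terms, and we answer a question of Mio and Simpson by showing that every monotone piecewise linear function is definable.

## 1. Introduction

### The problem

Formulas are given by

$$\varphi::=X\mid 0\mid 1\mid P\mid\overline P\mid q\varphi\mid\varphi\sqcup\varphi\mid\varphi\sqcap\varphi\mid\varphi\oplus\varphi\mid\varphi\odot\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu X.\varphi\mid\nu X.\varphi ,$$

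with rational scalars $q\in[0,1]$. A *model* $M$ has a finite set $S$ of states. Each state has a finite list of rational probability distributions on $S$ and a rational value in $[0,1]$ for each proposition $P$.

Given an environment $\rho$ for its free variables, a formula denotes a vector $[\![\varphi]\!]_\rho\in[0,1]^S$:

- $\overline P$ is $1-P$, and $q\varphi$ is scalar multiplication.
- $\sqcup$ and $\sqcap$ are max and min, $a\oplus b=\min(1,a+b)$, and $a\odot b=\max(0,a+b-1)$.
- $\Diamond$ and $\Box$ are the largest and smallest expectation over the distributions at a state. They are $0$ and $1$, respectively, if there are none.
- The *binders* $\mu$ and $\nu$ denote least and greatest fixed points.

A *term* is a formula without propositions or modalities, evaluated in $[0,1]$. Sizes $|\varphi|$ and $|M|$ are bit lengths. Formulas are trees, with no sharing of subformulas. The *threshold problem* asks whether $[\![\varphi]\!]_\rho(s)\ge q$, given $\varphi,M,s$ and rational $\rho,q$.

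A *representing system* for $f:[0,1]^n\to[0,1]$ is a finite set of pairs $C\vdash e$. Here $C$ is a finite conjunction of strict or non-strict linear inequalities and $e$ is affine. The sets $C$ must cover the cube, and $f=e$ wherever $C$ holds in the cube. A function with such a system is *piecewise linear*. It need not be continuous.

### Previous results

Mio and Simpson [1, Theorem 5.3] gave an algorithm that evaluates terms and yields a representing system, with a non-elementary bound. They also obtained a triply exponential bound for evaluation by quantifier elimination. The journal version [2] lowers this to doubly exponential. It also asks whether every monotone piecewise linear function is definable by a term (Question 2.8 of the arXiv version).

The best bounds we know for terms are due to Kalorkoti [3]: values have polynomial bit length and can be computed in singly exponential time. These bounds do not transfer to model checking, because the reduction to terms in [1, 2] can blow up at least exponentially. Other methods for nested fixed points over the reals use games and approximation [4, 5] or symbolic elimination [6].

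The closest lower bound we know concerns unnested systems. Chatterjee, Luo, Saona and Svoboda [7] show that it is NP-complete to decide whether a system of min, max and linear equations has a solution with a given coordinate below a threshold, even with non-negative coefficients. For a more restrictive probabilistic μ-calculus, model checking is in NP ∩ coNP [8].

To our knowledge, neither membership in PSPACE nor PSPACE-hardness was known for Łukasiewicz model checking.

### New results

**Theorem 1.** The threshold problem is PSPACE-complete. More precisely:

- (a) The value of a closed formula at a state is a rational with $O(|\varphi|\,|M|)$ bits. Values at rational environments are computable in polynomial space, hence in time $2^{\mathrm{poly}}$.
- (b) It is PSPACE-hard to distinguish value 0 from value 1, even for closed terms whose only scalar is $\frac12$.

Let $\mathcal L_k^\mu$ and $\mathcal L_k^\nu$ be the classes of formulas with $k$ alternating levels of fixed points, the outermost level being $\mu$ or $\nu$ respectively. Section 2 gives the definition.

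**Theorem 2.** For each $k\ge1$, the threshold problem is $\Sigma_k^p$-complete for $\mathcal L_k^\nu$ and $\Pi_k^p$-complete for $\mathcal L_k^\mu$. Hardness holds under either of the following restrictions:

- (a) The formula is a closed term as in Theorem 1(b).
- (b) The formula is fixed and has exactly $k$ binders. The model is a Markov chain with Boolean labels and transition probabilities in $\{0,\frac12,1\}$.

All the hard instances have value 0 or 1, so approximation with additive error below $\frac12$ is equally hard. Part (b) also shows that the alternation hierarchy is strict on finite Markov chains unless the polynomial hierarchy collapses.

**Theorem 3.**

- (a) Every term $t$ has a representing system of size $2^{\mathrm{poly}(|t|)}$, computable in time $2^{\mathrm{poly}(|t|)}$. Some one-variable terms of size $\mathrm{poly}(m)$ require $2^m$ pieces.
- (b) Every monotone piecewise linear $f:[0,1]^n\to[0,1]$ with a rational representing system is defined by a term without nested binders. The same holds for real systems if real scalars are allowed.

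The upper bounds rest on a rigidity property: the value of a nested fixed point is determined by the linear equations that are tight at it (Section 3). The lower bounds rest on a polynomial-size term that rounds to an exponentially fine grid using only least fixed points (Section 5).

## 2. Preliminaries

We assume that each variable is bound at most once and is not also free. "Subformula" means an occurrence. A *connective* is any constructor other than a variable or binder. At each state, a connective computes the maximum or the minimum of an explicit nonempty list of monotone rational affine functions of its arguments' coordinates.

**Canonical values.** Fix $\varphi$ and $\rho$. Extend $\rho$ to an environment $v$ on all variables, from the outside in, by setting $v(X)=[\![\sigma X.\theta]\!]_v$ at each binder $\sigma X.\theta$. The *canonical value* of a subformula $\psi$ is $v_\psi=[\![\psi]\!]_v$. For $\beta=\sigma X.\theta$ we have $v_\beta=v_\theta=v(X)$.

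**Alternation.** Let $\sigma_1,\dots,\sigma_k$ alternate between $\mu$ and $\nu$. A formula belongs to $\mathcal L_k^{\sigma_k}$ if its binders can be given ranks in $\{1,\dots,k\}$ so that:

- binders of rank $j$ have type $\sigma_j$;
- if a bound variable $X$ occurs free in $\sigma Y.\theta$, then $\operatorname{rank}(Y)\le\operatorname{rank}(X)$.

If a ranking exists, one is found in polynomial time by choosing the largest permitted ranks from the outside in. A ranked formula is *layered* if ranks never increase down a branch. Our hard instances are layered.

We use the following form of Bekić's principle [9]. Let $K$ be a set of subformulas such that all binders in $K$ are $\mu$, and every variable free in a member of $K$ is either free in $\varphi$ or bound by a member of $K$. Take an unknown $z_\psi\in[0,1]^S$ for each $\psi\in K$. Obtain $\psi^\circ$ from $\psi\in K$ as follows:

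- replace each maximal proper subformula that lies in $K$ by its unknown;
- replace each variable bound by some $\beta\in K$ by $z_\beta$;
- if $\psi$ is a binder, drop that binder.

**Lemma 4.** The canonical values form the least solution of $z_\psi\ge[\![\psi^\circ]\!]_z$ $(\psi\in K)$, and they satisfy it with equality. The dual holds for $\nu$.

*Proof.* The value of a replaced subformula does not depend on variables bound outside $K$. So the canonical values satisfy the system with equality.

Let $z$ be any solution, and interpret the variable bound by $\beta\in K$ as $z_\beta$. We show $[\![\psi]\!]_z\le z_\psi$ by induction on $\psi\in K$. If $\psi$ is not a binder, then $[\![\psi]\!]_z\le[\![\psi^\circ]\!]_z\le z_\psi$. If $\psi=\mu X.\theta$, then $[\![\theta]\!]_z\le[\![\psi^\circ]\!]_z\le z_\psi$, so $z_\psi$ is a prefixed point and bounds the least fixed point.

Induction from the outside in now gives $v_\psi\le[\![\psi]\!]_z\le z_\psi$. ∎

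## 3. Rigidity of nested fixed points

Fix $\varphi$, $M$ and a real environment $\rho$, with canonical values $v$.

For each bound variable $X$, choose a closed box $Q_X\subseteq[0,1]^S$ containing $v(X)$. Let $\pi_X$ be coordinatewise clamping to $Q_X$. Define $[\![\cdot]\!]^Q$ like $[\![\cdot]\!]$, except that $\sigma X.\theta$ in environment $\eta$ denotes the least or greatest fixed point of

$$z\mapsto\pi_X\big([\![\theta]\!]^Q_{\eta[X:=z]}\big).$$

**Lemma 5 (localisation).** For every such choice of boxes, $[\![\varphi]\!]^Q_\rho=[\![\varphi]\!]_\rho$.

*Proof.* We prove by induction on subformulas $\psi$ that, for all environments $\eta$,

$$\eta\le v\ \Rightarrow\ [\![\psi]\!]_\eta\le[\![\psi]\!]^Q_\eta\le v_\psi,\qquad\quad \eta\ge v\ \Rightarrow\ v_\psi\le[\![\psi]\!]^Q_\eta\le[\![\psi]\!]_\eta .$$

Taking $\eta=v$ then gives the lemma. Variables and connectives are immediate by monotonicity. By duality it remains to treat $\psi=\mu X.\theta$. Put

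$$F_\eta(z)=[\![\theta]\!]_{\eta[X:=z]},\qquad G_\eta(z)=\pi_X\big([\![\theta]\!]^Q_{\eta[X:=z]}\big).$$

Clamping moves each coordinate towards that of $v(X)$ without crossing it. The induction hypothesis therefore gives

$$F_\eta(z)\le G_\eta(z)\le v(X)\quad\text{if }\eta\le v,\ z\le v(X),\tag{1}$$

$$v(X)\le G_\eta(z)\le F_\eta(z)\quad\text{if }\eta\ge v,\ z\ge v(X).\tag{2}$$

Let $f_\eta$ and $g_\eta$ be the least fixed points of $F_\eta$ and $G_\eta$.

Suppose $\eta\le v$. By (1), $G_\eta(v(X))\le v(X)$, so $g_\eta\le v(X)$. By (1) again, $F_\eta(g_\eta)\le g_\eta$. Hence $f_\eta\le g_\eta\le v(X)$. In particular $g_v=f_v=v(X)$.

Suppose $\eta\ge v$. By monotonicity, $f_\eta$ and $g_\eta$ are both at least $v(X)$. By (2), $G_\eta(f_\eta)\le f_\eta$. Hence $v(X)\le g_\eta\le f_\eta$. ∎

Call an affine function in a connective's list *tight* if it attains the maximum or minimum at the canonical values. The *tight system* has an unknown $z_\psi\in\mathbb R^S$ for each subformula $\psi$, and the following linear equations.

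- If $\psi$ is a free variable $X$, then $z_\psi=\rho(X)$. If it is a variable bound by $\beta$, then $z_\psi=z_\beta$.
- If $\psi$ is a connective with arguments $\psi_i$, then $z_\psi(s)=\ell((z_{\psi_i})_i)$ for every state $s$ and **every** tight $\ell$ at $s$.
- If $\beta=\sigma X.\theta$, then $z_\beta=z_\theta$. In addition, $z_\beta(s)=v_\beta(s)$ whenever $v_\beta(s)\in\{0,1\}$.

The canonical values solve this system.

**Lemma 6 (rigidity).** Every real solution of the tight system has $z_\varphi=v_\varphi$.

*Proof.* Let $d$ solve the homogeneous system. We must show $d_\varphi=0$, and we may scale $d$ so that $\varepsilon=\|d\|_\infty$ is as small as we like. Put $d(X)=d_\beta$ if $\beta$ binds $X$, and $d(X)=0$ if $X$ is free.

Let $Q_X$ be the smallest box containing $v(X)$ and $v(X)-d(X)$, and let $Q'_X=Q_X+d(X)$. Both boxes contain $v(X)$. Both lie in $[0,1]^S$ for small $\varepsilon$, because $d(X)(s)=0$ whenever $v(X)(s)\in\{0,1\}$.

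Call $\eta$ *admissible* if it extends $\rho$ and $\eta(X)\in Q_X$ for each bound $X$. We claim that for all admissible $\eta$ and all subformulas $\psi$,

$$[\![\psi]\!]^{Q'}_{\eta+d}=[\![\psi]\!]^Q_\eta+d_\psi.\tag{3}$$

First, both $[\![\psi]\!]^{Q'}_{\eta+d}$ and $[\![\psi]\!]^Q_\eta$ are within $2^{|\varphi|}\varepsilon$ of $v_\psi$. This is because bound variables and binders take values in their boxes, and each connective is 2-Lipschitz in the sup norm. So for small $\varepsilon$, only tight affine functions attain a maximum or minimum in any of these evaluations.

Now prove (3) by induction on $\psi$.

- For variables it holds by definition.
- For a connective, shifting each argument by $d_{\psi_i}$ shifts every tight function at $s$ by the same amount $d_\psi(s)$. Their maximum or minimum shifts by that amount too.
- For $\beta=\sigma X.\theta$ we have $d_\theta=d_\beta=d(X)$. By induction, translation by $d(X)$ conjugates the clamped map on $Q_X$ to the clamped map on $Q'_X$. Translation preserves order, so it matches their least fixed points and their greatest fixed points.

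Apply (3) to $\varphi$. By Lemma 5, it reads $v_\varphi=v_\varphi+d_\varphi$. ∎

**Proposition 7.** There is an absolute constant $c$ such that the following holds with $H=2^{c|\varphi||M|}$. For every real environment $\rho$ there is an integer $1\le\Delta\le H$ such that each $\Delta\cdot[\![\varphi]\!]_\rho(s)$ is given by an affine expression in the coordinates of $\rho$ with integer coefficients of absolute value at most $H$.

*Proof.* Treat the coordinates of $\rho$ as parameters. The nonzero coefficients of the tight system then have total bit length $O(|\varphi||M|)$. Clear denominators row by row to obtain $Az=A'\rho+b$ with integer entries.

The product of the $\ell_1$-norms of the nonzero rows of $(A\mid A'\mid b)$ is $2^{O(|\varphi||M|)}$, and this product bounds every minor. Choose a nonsingular square submatrix of $A$ of maximal size, and set the unknowns outside it to zero. The system is consistent, so Cramer's rule gives a solution of the stated form, with $\Delta$ the absolute value of the determinant. By Lemma 6, its $\varphi$-component is $[\![\varphi]\!]_\rho$. ∎

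## 4. Upper bounds

**Proof of Theorem 1(a).** The size bound is Proposition 7. The same $H$ works for all subformulas.

Evaluate recursively, maintaining a common denominator $D$ of the current environment. Connectives are evaluated directly. At $\mu X.\theta$, run through all $\Delta\le H$ and all

$$z\in\big([0,1]\cap\tfrac1{D\Delta}\mathbb Z\big)^S.$$

Evaluate $\theta$ with $X:=z$, and keep the coordinatewise minimum of those $z$ for which the result is at most $z$. Every such $z$ is above the least fixed point. By Proposition 7 the least fixed point is one of them. So the result is correct. Treat $\nu$ dually.

The recursion has depth at most $|\varphi|$. If $D_0$ is the initial denominator, every stored value has denominator at most $D_0H^{|\varphi|+1}$. The space used is therefore polynomial. ∎

**Membership in Theorem 2.** We show by induction on $k$ that "value $\le q$" and "value $<q$" are in $\Sigma^p_k$ for $\mathcal L_k^\mu$. Dually, "value $\ge q$" and "value $>q$" are in $\Sigma^p_k$ for $\mathcal L_k^\nu$. For $k=0$ there are no binders, and evaluation takes polynomial time.

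Let $\varphi\in\mathcal L_k^\mu$. By adding a vacuous binder, assume that $\varphi$ is itself a binder of rank $k$. Apply Lemma 4 with $K$ the set of binders of rank $k$. Each $\psi^\circ$ lies in $\mathcal L_{k-1}^\nu$.

The value at $s$ is at most $q$ exactly when the system of Lemma 4 has a solution with $z_\varphi(s)\le q$, and likewise for $<$. If there is such a solution, the canonical values are one. They have polynomial bit length, by Proposition 7 applied from the outside in.

So we can guess a solution and verify it with a $\Sigma_{k-1}^p$ oracle. This places the problem in $\mathrm{NP}^{\Sigma^p_{k-1}}=\Sigma^p_k$. ∎

**Upper bound in Theorem 3(a).** Let $N=|t|$, and let $t$ have $n\le N$ free variables. Run the evaluation algorithm on a real input $x$, with a different set of candidates at each binder: all values in $[0,1]$ obtained from the current environment by an expression of the form allowed in Proposition 7. The algorithm remains correct. Carry every number as an affine function of $x$.

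Write the environment over a common denominator. Each binder multiplies the largest integer in this description by at most $(N+1)H$. Every other value is built from at most $N$ environment entries or candidates by at most $N$ connectives. So all the affine functions have $\mathrm{poly}(N)$ bits.

Each test is thus decided by the sign of an integer affine function of $x$ with coefficients bounded by $2^{\mathrm{poly}(N)}$. There are $J=2^{\mathrm{poly}(N)}$ such functions. By the standard bound for hyperplane arrangements, they divide the cube into at most $(2J+1)^n$ cells of constant sign. On each cell the algorithm returns a single affine function, so the cells give a representing system.

The cells, with a sample point in each, can be listed in time $2^{\mathrm{poly}(N)}$ by inserting the hyperplanes one at a time and using linear programming. Running the algorithm at each sample point completes the construction. ∎

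## 5. Rounding with least fixed points

### Extended terms

It is convenient to compute on larger intervals. Give each variable $x$ a *range* $[-R_x,R_x]$, where $R_x\ge1$ is a power of two. *Extended terms* are

$$e::=x\mid1\mid-1\mid\tfrac12e\mid2e\mid e+e\mid e\sqcup e\mid e\sqcap e\mid\mu x.e\mid\nu x.e .$$

Arithmetic is that of $\mathbb R$. A binder for $x$ clamps its body to the range of $x$ and takes the fixed point there. The size $|e|$ counts the symbols and the numbers $\log_2R_x$.

Dyadic constants, and non-negative dyadic multiples of variables, are abbreviations of polynomial size. Multiplying an arbitrary subterm by a power of two does not duplicate it.

**Lemma 8.** From an extended term $e$ one can compute in polynomial time a term $\hat e$, whose only scalar is $\frac12$, and a power of two $R$, such that

$$\hat e(h(x_1),\dots,h(x_n))=h(e(x_1,\dots,x_n)),\qquad h(u)=\tfrac12+\tfrac u{4R},$$

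whenever the $x_i$ lie in their ranges. If $e$ is layered, so is $\hat e$, with the same $\sigma_1,\dots,\sigma_k$.

*Proof.* Take $R=2^{|e|}$. All subterms take values in $[-R,R]$, which $h$ maps onto $[\frac14,\frac34]$. Dyadic constants in $[0,1]$ have short terms built from $0$, $1$, $\oplus$ and halving. Define

$$\mathrm{dbl}(t)=\sigma z.\,(\tfrac12z\oplus t).$$

Its body is a contraction in $z$, so its value is $\min(1,2t)$ for either choice of $\sigma$.

Keep variables, $\sqcup$ and $\sqcap$ unchanged, replace $\pm1$ by $h(\pm1)$, and translate the remaining constructors by

$$\begin{aligned}
\tfrac12e&\ \mapsto\ \tfrac12\hat e\oplus\tfrac14, &
e+e'&\ \mapsto\ (\hat e\odot\tfrac34)\oplus(\hat e'\odot\tfrac34),\\
2e&\ \mapsto\ \mathrm{dbl}(\hat e\odot\tfrac34), &
\sigma x.e&\ \mapsto\ \sigma x.\big(h(-R_x)\sqcup(\hat e\sqcap h(R_x))\big).
\end{aligned}$$

The first three rules are correct because $a\odot\frac34=a-\frac14$ for $a\ge\frac14$. In the last rule, all fixed points lie in $h([-R_x,R_x])$, where $h$ conjugates the two maps.

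No rule duplicates a subterm. Give each new binder the type and rank of the nearest enclosing binder, or $\sigma_k$ and $k$ if there is none. This preserves layering. ∎

We need a way to recognise monotone expressions. Write $[x]\ell$ for the coefficient of $x$ in an affine function $\ell$.

**Lemma 9.** Let $g=\ell+\sum_ic_i|\ell_i|$, where $\ell$ and the $\ell_i$ are affine and all coefficients are dyadic, of either sign. Suppose that for every variable $x$,

$$[x]\ell\ \ge\ \sum_i|c_i|\,\big|[x]\ell_i\big|.\tag{4}$$

Then $g$ is given by a binder-free extended term of polynomial size.

*Proof.* Put $\ell_i^\#=\sum_x|[x]\ell_i|\,x$. Then $c_i|\ell_i|+|c_i|\ell_i^\#$ is the maximum (if $c_i\ge0$) or the minimum (if $c_i<0$) of the two functions $|c_i|(\ell_i^\#\pm\ell_i)$. Both have non-negative linear coefficients. By (4), so does the remainder $\ell-\sum_i|c_i|\ell_i^\#$. ∎

### The rounding term

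**Proposition 10.** For $m\ge1$ one can construct in time $\mathrm{poly}(m)$ an extended term $U_m(u)$ such that all its binders are $\mu$, the variable $u$ occurs exactly once, and

$$U_m(u)=\lceil u\rceil\qquad\text{whenever }|u|<2^{m-1}.$$

Integrality can be tested by the familiar device of repeatedly folding an interval in half. Folding is not monotone, and writing it out as a tree takes exponential size. We avoid both problems by storing the intermediate results as linear combinations of bound variables.

*Proof.* **Step 1: inequalities that express integrality.** In variables $x_0,\dots,x_m$, define

$$r_0=x_0-\tfrac12,\qquad r_i=x_i-16x_{i-1}+16\sum_{j\le i-2}x_j\quad(1\le i\le m).$$

With $a_i=2^{m-i-2}$, put

$$g_i=r_{i+1}-|r_i|+a_i\quad(0\le i<m),\qquad g_m=4^{-m}|r_m|-\sum_{i<m}4^{-i}g_i.$$

Since $g_m+\sum_{i<m}4^{-i}g_i=4^{-m}|r_m|\ge0$, the inequalities $g_0,\dots,g_m\le0$ hold exactly when

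$$r_{i+1}=|r_i|-a_i\quad(i<m)\qquad\text{and}\qquad r_m=0.\tag{5}$$

In that case all the $g_i$ vanish.

Assume the recurrence in (5). Downward induction on $i\le m-1$ shows that $r_m=0$ if and only if $r_i\in\mathbb Z+\frac12$ and $|r_i|<2^{m-i-1}$. The base case uses $a_{m-1}=\frac12$, and the step uses that the other $a_i$ are integers. Taking $i=0$ gives

$$r_m=0\iff x_0\in\mathbb Z\cap(-2^{m-1},2^{m-1}].\tag{6}$$

**Step 2: monotonicity.** Put $f_i=x_i+g_i/32$. We check that each $f_i$ satisfies (4).

Let $i<m$. For $j<i$, the coefficient of $x_j$ is $16$ in $r_{i+1}$ and $\pm16$ in $r_i$, so (4) holds with equality. For $x_i$, condition (4) reads $\frac12\ge\frac1{32}$. The variable $x_{i+1}$ occurs only linearly. Thus

$$f_i=p_i(x_0,\dots,x_i)+\tfrac1{32}x_{i+1}$$

for a binder-free extended term $p_i$.

For $i=m$, expand

$$g_m=\sum_{i\le m}4^{-i}|r_i|-\sum_{i<m}4^{-i}(r_{i+1}+a_i).$$

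For $j<m$, the coefficient of $x_j$ in the affine part of $g_m$ is at least

$$4^{-j}\left(16-4-\tfrac{16}3\right)=\tfrac{20}3\,4^{-j}.$$

The corresponding right side of (4) is at most $4^{-j}(1+\frac{16}3)=\frac{19}3\,4^{-j}$. For $x_m$ in $f_m$, condition (4) reads $1-4^{1-m}/32\ge4^{-m}/32$. So $f_m$ is a binder-free extended term too.

**Step 3: the term.** Give $x_i$ the range bound $R_i=2^{m+5i}$. If $i<m$ and $x_0,\dots,x_i$ lie in their ranges, then

$$|g_i-x_{i+1}|\le17R_i+32\sum_{j<i}R_j+\tfrac12+a_i<20R_i<R_{i+1}.\tag{7}$$

Define

$$T_m=\mu x_m.f_m,\qquad T_i=\mu x_i.\big(p_i+\tfrac1{32}T_{i+1}\big)\quad(1\le i<m),$$

$$U_m(u)=\mu x_0.\Big(u\sqcup\big(p_0+\tfrac1{32}T_1\big)\Big).$$

Each $T_i$ occurs once, so the size is polynomial in $m$. Fix $u$ with $|u|<2^{m-1}$.

**Step 4: $U_m(u)\le\lceil u\rceil$.** Set $\xi_0=\lceil u\rceil$, and determine $\xi_{i+1}$ successively from $g_i(\xi)=0$. By (7), each $\xi_i$ lies in its range. By (6), $r_m(\xi)=0$. Hence $f_i(\xi)=\xi_i$ for all $i\le m$.

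By downward induction, $\xi_i$ is a prefixed point of the body of $T_i$ at $\xi_0,\dots,\xi_{i-1}$, so $T_i(\xi_0,\dots,\xi_{i-1})\le\xi_i$. Since $u\le\xi_0$, the same argument gives $U_m(u)\le\xi_0$.

**Step 5: $U_m(u)\ge\lceil u\rceil$.** Set $\zeta_0=U_m(u)$ and $\zeta_i=T_i(\zeta_0,\dots,\zeta_{i-1})$. Then $\zeta_i$ is the clamped value of $f_i(\zeta)$ for $i\ge1$, and $\zeta_0$ is the clamped value of $\max(u,f_0(\zeta))$.

Thus $\zeta_i<R_i$ implies $f_i(\zeta)\le\zeta_i$, that is, $g_i(\zeta)\le0$. For $i<m$, this and (7) imply $\zeta_{i+1}<R_{i+1}$.

Step 4 gives $\zeta_0<R_0$. Hence $u\le\zeta_0$ and all $g_i(\zeta)\le0$. By (5) and (6), $\zeta_0$ is an integer. ∎

Swapping $\mu$ with $\nu$, $\sqcup$ with $\sqcap$, and $1$ with $-1$ gives a term for $-U_m(-u)=\lfloor u\rfloor$ that uses only $\nu$. Moreover, if $W$ is a positive integer and $u\in\frac1W\mathbb Z$, then

$$\lfloor u\rfloor=\lceil u-1+\tfrac1W\rceil,\qquad\lceil u\rceil=\lfloor u+1-\tfrac1W\rfloor.\tag{8}$$

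So on a known dyadic grid, both roundings are available with either type of binder.

**Lower bound in Theorem 3(a).** Apply Lemma 8 to $U_m$, with $R_u=2^m$. The resulting term is constant on each of $2^m$ open intervals, with distinct values. Any representing system must contain each of these $2^m$ constant functions. ∎

## 6. Hardness for terms

Consider a quantified Boolean formula

$$\mathsf Q_ku_k\ \cdots\ \mathsf Q_1u_1\ \chi,$$

where the quantifiers alternate, each $u_j$ is a block of $n\ge1$ bits, and $\chi$ is in negation normal form. Deciding truth is PSPACE-complete. For fixed $k$ it is $\Sigma_k^p$-complete if $\mathsf Q_k=\exists$, and $\Pi_k^p$-complete if $\mathsf Q_k=\forall$ [10, 11].

Put $\sigma_j=\nu$ if $\mathsf Q_j=\exists$, and $\sigma_j=\mu$ otherwise. Let $B=2^n$. An integer $0\le w<B^{k-j}$ encodes $u_k,\dots,u_{j+1}$ in base $B$. Let $b_j(w)\in\{0,1\}$ be the truth value of $\mathsf Q_ju_j\cdots\mathsf Q_1u_1\,\chi$ under this assignment. Then $b_j(w)$ is the conjunction or disjunction of $b_{j-1}(y)$ over the integers $Bw\le y<Bw+B$.

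We construct one-variable extended terms $F_j$ with

$$F_j(w)=w+b_j(w)\qquad\text{for all integers }0\le w<B^{k-j}.\tag{9}$$

The map $w\mapsto w+b(w)$ is monotone on the integers for any Boolean function $b$. This device is used in [12] to prove NP-hardness of one-dimensional least fixed points for functions given by Boolean circuits.

All roundings below use Proposition 10 or its dual, with $m=kn+2$ and fresh variables. The other variables have range bound $2B^k$. Every rounding whose value we use has an argument of absolute value less than $2B^k=2^{m-1}$, so it is exact.

**The matrix $\chi$.** Let $W=2^{i+1}$. The $i$-th bit of $w$ is $\lfloor w/W+\frac12\rfloor-\lfloor w/W\rfloor$. Since $w-\lfloor a\rfloor=\lceil w-a\rceil$ for integer $w$,

$$w+\mathrm{bit}_i(w)=\big\lceil(1-\tfrac1W)w\big\rceil+\big\lfloor\tfrac wW+\tfrac12\big\rfloor,$$

$$w+1-\mathrm{bit}_i(w)=\big\lceil(1-\tfrac1W)w+\tfrac12\big\rceil+\big\lfloor\tfrac wW\big\rfloor.$$

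By (8), both right sides can be written with binders of type $\sigma_1$ only. Substitute them for the positive and negative literals of $\chi$, and replace $\wedge,\vee$ by $\sqcap,\sqcup$. The result $F_0$ satisfies (9).

**A universal block.** Define

$$Y_j(w)=\mu y.\,\Big\lceil Bw\sqcup\big((Bw+B)\sqcap F_{j-1}(y)\big)\Big\rceil,\qquad F_j(w)=\lfloor Y_j(w)/B\rfloor.$$

Every fixed point of the body is an integer in $[Bw,Bw+B]$. An integer $y$ with $Bw\le y<Bw+B$ is mapped to $y+b_{j-1}(y)$, so it is fixed exactly when $b_{j-1}(y)=0$.

If such a $y$ exists, then $Bw\le Y_j(w)<Bw+B$. Otherwise $Y_j(w)=Bw+B$. This proves (9).

**An existential block.** Define

$$Y_j(w)=\nu y.\,\Big\lfloor(Bw-1)\sqcup\big((Bw+B-1)\sqcap(F_{j-1}(y)-1)\big)\Big\rfloor,\qquad F_j(w)=\lfloor Y_j(w)/B\rfloor+1.$$

Every fixed point is an integer in $[Bw-1,Bw+B-1]$. An integer $y$ with $Bw\le y<Bw+B$ is fixed exactly when $b_{j-1}(y)=1$.

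If such a $y$ exists, then $Bw\le Y_j(w)<Bw+B$. Otherwise $Y_j(w)=Bw-1$. Again (9) follows.

**Size and alternation.** In both cases, the rounding inside $Y_j$ has type $\sigma_j$. Since $Y_j(w)$ is an integer, (8) lets us use type $\sigma_j$ for the outer rounding too. Give rank $j$ to the binders introduced at step $j$, and rank 1 to those of $F_0$. Then $F_k(0)$ is closed and layered. It has polynomial size, because $F_{j-1}$ occurs once in $F_j$. Its value is the truth value $b$ of the quantified formula.

Lemma 8 gives a term $\hat e$ of value $\frac12+\frac b{4R}$. Apply $\mathrm{dbl}$ to $\hat e\odot\frac12$ a total of $\log_2(4R)$ times, using binders of rank $k$. The result is a closed layered term in $\mathcal L_k^{\sigma_k}$ of value $b$, whose only scalar is $\frac12$.

The construction takes time polynomial in $k$, $n$ and $|\chi|$. This proves Theorems 1(b) and 2(a). ∎

## 7. Hardness for a fixed formula

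We turn the term into a Markov chain and evaluate it with a fixed formula, in the manner of the formulas that describe parity games [13].

Let $t$ be a closed layered term with types $\sigma_1,\dots,\sigma_k$ whose only scalar is $\frac12$. Give each node of its syntax tree the rank of the nearest binder at or above it, or $k$ if there is none. The nodes are the states of a Markov chain $M_t$:

- A binary node with connective $\bullet$ is labelled $P_\bullet$ and moves to each child with probability $\frac12$. Its children are labelled $\mathit{Left}$ and $\mathit{Right}$.
- A halving node is labelled $\mathit{Half}$ and moves to its child.
- A binder moves to its body, and a variable moves to its binder. Both are labelled $\mathit{Copy}$.
- A constant moves to itself. The constant 1 is labelled $\mathit{One}$.

Each node of rank $j$ is also labelled $\mathit{Rank}_j$. Define

$$Z=\bigsqcup_{j=1}^k(\mathit{Rank}_j\sqcap X_j),$$

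$$Z_L=\Diamond(\mathit{Left}\sqcap Z)\oplus\Diamond(\mathit{Left}\sqcap Z),\qquad Z_R=\Diamond(\mathit{Right}\sqcap Z)\oplus\Diamond(\mathit{Right}\sqcap Z),$$

$$\Phi_0=\mathit{One}\sqcup(\mathit{Copy}\sqcap\Diamond Z)\sqcup(\mathit{Half}\sqcap\tfrac12\Diamond Z)\sqcup\bigsqcup_{\bullet\in\{\sqcup,\sqcap,\oplus,\odot\}}\big(P_\bullet\sqcap(Z_L\bullet Z_R)\big),$$

and $\Phi_j=\sigma_jX_j.\Phi_{j-1}$. The formula $\Phi_k$ does not depend on $t$.

For a vector $y$ indexed by nodes, let $G_u(y)$ be the operation at node $u$ applied to the entries of $y$ at its successors. For binders and variables this operation is the identity. By construction, $[\![\Phi_0]\!](u)=G_u([\![Z]\!])$.

Given values for $X_{j+1},\dots,X_k$, define a vector $y^{(j)}$ as follows.

- If $u$ has rank $i>j$, then $y^{(j)}_u=X_i(u)$.
- On each maximal subterm whose root has rank at most $j$, use the canonical values. Each free variable of that subterm takes the entry of $y^{(j)}$ at its binder, which has rank greater than $j$.

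**Claim.** $[\![\Phi_j]\!](u)=G_u(y^{(j)})$ for all nodes $u$ and all $0\le j\le k$.

For $j=0$ this was just observed. Assume it for $j-1$. The vector $y^{(j-1)}$ depends on $X_j$ only through the entries $z_u=X_j(u)$ at nodes of rank $j$. In the fixed point defining $\Phi_j$, these entries are therefore the least (if $\sigma_j=\mu$) or greatest (if $\sigma_j=\nu$) solution of

$$z_u=G_u(y^{(j-1)})\qquad(\operatorname{rank}u=j).$$

Within each maximal subterm of rank at most $j$, this is the system of Lemma 4 with $K$ the set of nodes of rank $j$. Layering ensures that the lemma's hypothesis holds. So the solution consists of the canonical values. At this solution $y^{(j-1)}=y^{(j)}$, which proves the claim.

For $j=k$, the claim says that the value of $\Phi_k$ at the root of $M_t$ is the value of $t$. Together with Section 6, this proves Theorem 2(b). ∎

## 8. The definable functions

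**Proof of Theorem 3(b).** Write $\operatorname{clip}(a)=\max(0,\min(1,a))$. Let $\ell=\sum_ia_ix_i+c$ with all $a_i\ge0$. We first define $\operatorname{clip}\ell$ without binders.

Choose a positive integer $N\ge\sum_ia_i+|c|$, and put $t=\bigoplus_i(a_i/N)x_i$. Then $\max(0,\ell/N)$ equals $t\oplus(c/N)$ if $c\ge0$, and $t\odot(1+c/N)$ otherwise. The $\oplus$-sum of $N$ copies of this term is $\operatorname{clip}\ell$.

The threshold terms of [1] now define the indicators of $\ell>0$ and $\ell\ge0$:

$$\mu z.(z\oplus\operatorname{clip}\ell),\qquad\nu z.(z\odot\operatorname{clip}(\ell+1)).$$

For each piece $C\vdash e$ of $f$, let

$$V=\{(x,y)\in\mathbb R^{n+1}:\ \exists x'\in[0,1]^n\ \ x'\le x,\ C(x'),\ y\le e(x')\},$$

and discard the empty sets $V$. For $x\in[0,1]^n$, put

$$f_V(x)=\sup\big(\{0\}\cup\{y:(x,y)\in V\}\big).$$

Monotonicity of $f$ gives $f_V(x)\le f(x)$, with equality if $C(x)$ holds. Hence $f=\max_Vf_V$, and it suffices to define each $f_V$.

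By Fourier–Motzkin elimination, $V$ is described by finitely many inequalities

$$a\cdot x+c\ \triangleright\ by,\qquad\triangleright\in\{>,\ge\},$$

which are rational if the piece is. The set $V$ is nonempty and closed under raising $x$ and lowering $y$. So each inequality has $a\ge0$ and $b\ge0$.

To an inequality with $b>0$, associate $\operatorname{clip}((a\cdot x+c)/b)$. To one with $b=0$, associate the indicator of $a\cdot x+c\triangleright0$. All these functions were shown definable above, and we claim that their minimum is $f_V$.

If some inequality with $b=0$ fails at $x$, both are 0. Otherwise the section of $V$ at $x$ is a half-line with supremum $\min_{b>0}(a\cdot x+c)/b\le1$, and again the two agree. No binder in the resulting term lies inside another. ∎
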